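\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Spectral extremal non-bipartite graphs\\ of every size and odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhai and Shu asked which non-bipartite triangle-free graph with an even number $m$ of edges has the largest spectral radius. Li, Feng and Peng answered this for $m\ge 4.7\times 10^5$ and raised the same question for $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graphs. Lou, Lu and Zhai later treated the range $m\ge 30k+45$. We settle both questions for every $k$ and every $m$. The extremal graph is always unique. It belongs to one of three known families, except when $m=2k+24$, or when $k=1$ and $m\in\{36,50,56,86\}$. In particular, the exact threshold in the theorem of Li, Feng and Peng is $m\ge 88$, and the exception at $m=86$ corrects two thresholds reported in the literature. We deduce this from a stability theorem, valid for both parities of $m$, which describes all graphs in the class with $\lambda^2>m-2k-1+3/(\lambda-1)$. The proof rests on an exact identity for the Perron vector and needs no computer calculation.
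\end{abstract}

\section{Introduction}

All graphs in this paper are simple and have no isolated vertices. The \emph{size} of a graph $G$ is its number of edges, and the \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of its adjacency matrix.

\subsection{Non-bipartite graphs without short odd cycles}

Nosal \cite{Nosal} proved that $\lambda(G)\le\sqrt m$ for triangle-free graphs of size $m$. Nikiforov \cite{Niki} showed that only complete bipartite graphs attain this bound. For non-bipartite graphs, Lin, Ning and Wu \cite{LNW} lowered it to $\sqrt{m-1}$. To describe what followed, we fix $k\ge1$ and let $\cG(m,k)$ be the set of non-bipartite $\{C_3,C_5,\ldots,C_{2k+1}\}$-free graphs of size $m$. This set is non-empty exactly when $m\ge 2k+3$. Throughout the paper,
\[ h:=m-2k+1. \]

\begin{definition}[Candidate graphs]
Let $p,q,s\ge1$ and $j\ge0$. Take $K_{p+q+j,\,s}$ and a disjoint path on $2k$ vertices. Join one end of the path to $p$ vertices of the first part, and the other end to $q$ further vertices of that part. Call the resulting graph $F(p,q,j;s)$. We name four special cases.
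\begin{itemize}
\item $T_{a,b}=F(a-1,1,0;b-1)$, where $a,b\ge2$ and $h=ab$. This is $K_{a,b}$ with one edge subdivided by $2k-1$ new vertices, so $T_{a,b}=T_{b,a}$.
\item $Y_{a,b}=F(1,1,a-2;b)$, where $a\ge3$, $b\ge1$ and $h=ab+2$. This is $K_{a,b}$ with two vertices of the part of size $a$ joined by a path of length $2k+1$.
\item $L=F(p,1,1;1)$, where $h=2p+3$. This is $T_{2,p+1}$ with a pendant edge at a vertex of maximum degree.
\item $Z=F(2,1,1;s)$, where $h=4s+3$.
\end{itemize}
\end{definition}

An odd cycle of $F(p,q,j;s)$ uses the whole path and at least four more edges, so these graphs have odd girth $2k+3$. For odd $m$ the extremal problem is solved by the next theorem. It is due to Zhai and Shu \cite{ZS} for $k=1$, to Li and Peng \cite{LP} and Sun and Li \cite{SL} for $k=2$, and to Lou, Lu and Huang \cite{LLH} in general.

\begin{theorem}[\cite{ZS,LP,SL,LLH}]\label{thm-odd}
If $m\ge 2k+3$ is odd, then $T_{2,h/2}$ is the unique graph of maximum spectral radius in $\cG(m,k)$.
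\end{theorem}

\subsection{The question for even size}

Zhai and Shu \cite{ZS} posed the following question for $k=1$, and Li, Feng and Peng \cite{LFP} posed it for all $k$.

\begin{question}\label{ques}
Which graph in $\cG(m,k)$ has the largest spectral radius when $m$ is even?
\end{question}

For even $m\ge 2k+4$, put
\[
E_{m,k}=\begin{cases}
T_{3,h/3}, & h\equiv0\pmod 3,\\
L, & h\equiv1\pmod 3,\\
Y_{3,(h-2)/3}, & h\equiv2\pmod 3.
\end{cases}
\]

\begin{theorem}[Li--Feng--Peng \cite{LFP}]\label{thm-LFP}
If $m\ge4.7\times10^5$ is even, then $E_{m,1}$ is the unique graph of maximum spectral radius in $\cG(m,1)$.
\end{theorem}

We quote the later progress from the survey \cite[Section 2]{YZZ}. Li and Yu \cite{LY} showed that $E_{m,2}$ is extremal for even $m\ge150$, and conjectured that $E_{m,k}$ is extremal for all even $m\ge N(k)$. Lou, Lu and Zhai \cite{LLZ} confirmed this conjecture, with the stated range $m\ge30k+45$. For $k=1$, the survey also records the range $m\ge70$, due to Li, Zhao and Shen.

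We answer Question \ref{ques} with no restriction on $m$ or $k$.

\begin{theorem}[Main result]\label{thm-main}
Let $k\ge1$ and let $m\ge2k+4$ be even. Then $\cG(m,k)$ has a unique graph $G$ of maximum spectral radius, and it is given as follows.\\
(a) If $m=2k+24$, then $G=T_{5,5}$.\\
(b) If $k=1$ and $m=36,50,56,86$, then $G=T_{5,7},\,T_{7,7},\,T_{5,11},\,T_{5,17}$, respectively.\\
(c) In all other cases, $G=E_{m,k}$.
\end{theorem}

Thus the conclusion of Theorem \ref{thm-LFP} holds for an even $m\ge6$ if and only if $m\notin\{26,36,50,56,86\}$. The least even value of $N(k)$ in the conjecture of Li and Yu is $88$ for $k=1$ and $2k+26$ for $k\ge2$.

The case $k=1$, $m=86$ lies in both of the ranges $m\ge70$ and $m\ge30k+45$, so it must be removed from those two statements as they appear in \cite{YZZ}. This can also be checked with the polynomials in \cite{LFP}. The spectral radii of $T_{5,17}$ and $L$ are the largest roots of
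\[ x^5-86x^3+212x-128\quad\text{and}\quad x^6-86x^4+208x^2-82x-41, \]
which are about $9.1451$ and $9.1447$, respectively.

The graphs in Theorems \ref{thm-odd} and \ref{thm-main} satisfy $\lambda^2>m-2k-\frac12$. Our second result is a stability theorem that reaches down to $m-2k-1+o(1)$. It involves an explicit rational function $\theta$, defined in \eqref{eq-def}, with $0<\theta(x)\le 1/(x-1)$ for $x>2$.

\begin{theorem}[Stability]\label{thm-stab}
Let $G\in\cG(m,k)$ and $\lambda=\lambda(G)>2$. If
\[ \lambda^2>m-2k-1+\theta(\lambda)+\min\Bigl\{\frac12,\frac2\lambda\Bigr\}, \]
then $G$ is one of $T_{a,b}$, $Y_{a,b}$, $L$ and $Z$, or else $k=1$ and $G=F(2,2,0;1)$.
\end{theorem}

The constant $2k+1$ cannot be increased; see Section \ref{sec5}. Classifications at the level $\lambda^2=m-2k$ were given by Wang \cite{Wang} for $k=1$ and indicated in \cite[Remark 1]{LLH} for general $k$. Theorem \ref{thm-stab} also yields the second extremal graph for odd size.

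\begin{corollary}\label{cor-odd}
Let $m$ be odd and $h\ge400$. The unique graph of maximum spectral radius in $\cG(m,k)\setminus\{T_{2,h/2}\}$ is $T_{3,h/3}$ if $h\equiv0\pmod3$, $Y_{3,(h-2)/3}$ if $h\equiv2\pmod3$, $T_{4,h/4}$ if $h\equiv4\pmod{12}$, and $Y_{4,(h-2)/4}$ if $h\equiv10\pmod{12}$.
\end{corollary}

\noindent{\bf Outline of the paper.}
Section \ref{sec2} introduces the defect of a graph and evaluates it on the candidate graphs. Section \ref{sec3} proves Theorem \ref{thm-stab}, and Section \ref{sec4} deduces Theorem \ref{thm-main} and Corollary \ref{cor-odd}. None of the theorems quoted above is used in the proofs.

\medskip
\noindent{\bf Notation.}
The neighborhood and degree of $z$ are $N(z)$ and $d(z)$. For a vertex set $S$, we put $N_S(z)=N(z)\cap S$ and $d_S(z)=|N_S(z)|$, and $e(S)$ is the size of $G[S]$. For a vector $\mathbf x$, we write $x(S)=\sum_{z\in S}x_z$.

\section{Preliminaries and outline of the proof}\label{sec2}

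\subsection{The defect of a graph}

For $x>2$, let $(f_i)$ and $(g_i)$ be the solutions of $y_{i+1}=xy_i-y_{i-1}$ with $f_{-1}=f_0=1$ and $g_{-1}=-1$, $g_0=1$. Define
\begin{equation}\label{eq-def}
\theta(x)=\frac{f_{k-2}}{f_k},\qquad \kappa(x)=\frac{g_{k-1}}{g_{k+1}}.
\end{equation}
The recurrence gives $xf_{k-1}/f_k=1+\theta$ and $xg_k/g_{k+1}=1+\kappa$.

\begin{lemma}\label{lem-fun}
For $x>2$ we have $1=f_0<f_1<f_2<\cdots$. The function $\theta$ is decreasing, and
\[ 0<\theta\le\frac1{x-1},\qquad x^2-3<\frac1\kappa\le x^2+x-1. \]
Both upper bounds are equalities for $k=1$. For $k\ge2$,
\[ \theta\le\frac1{x^2-x-1},\qquad \frac1\kappa\le x^2-2+\frac1{x+1}. \]
\end{lemma}

\begin{proof}
The ratios $\alpha_i=f_{i-1}/f_i$ and $\beta_i=g_{i-1}/g_i$ arise from $\alpha_0=1$ and $\beta_0=-1$ by iterating $r\mapsto1/(x-r)$. This map is increasing on $[-1,1]$ and sends that interval into $(0,1)$. Hence $\alpha_i$ decreases with $i$, $\beta_i$ increases with $i$, and both lie in $(0,1)$ for $i\ge1$. By induction, $\alpha_i$ decreases with $x$ for $i\ge1$. So $\theta=\alpha_{k-1}\alpha_k$ decreases with $x$ and with $k$, while $\kappa=\beta_k\beta_{k+1}$ increases with $k$. The stated upper bounds are the values at $k=1$ and $k=2$. The lower bound on $1/\kappa$ is clear for $k=1$. For $k\ge2$ it follows from $g_{k+1}=(x^2-2)g_{k-1}-g_{k-3}$ and $g_{k-3}<g_{k-1}$.
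\end{proof}

Let $G\in\cG(m,k)$ have $\lambda=\lambda(G)>2$. The condition $\lambda>2$ holds for every connected member other than a cycle. From now on, $f_i,g_i,\theta,\kappa$ are evaluated at the spectral radius of the graph under discussion. The \emph{defect} of $G$ is
\begin{equation}\label{eq-Phi}
\Phi=\Phi(G):=h-1+\theta-\lambda^2.
\end{equation}
Since $x^2-\theta(x)$ is increasing, two such graphs with the same $m$ and $k$ satisfy
\[ \lambda(G)>\lambda(G')\iff\Phi(G)<\Phi(G'). \]
We also record a consequence of $\lambda^2\Phi=\Phi(h-1+\theta-\Phi)$:
\begin{equation}\label{eq-half}
\Phi<\tfrac12\quad\Longrightarrow\quad\lambda^2\Phi<\tfrac12\bigl(h-\tfrac32+\theta\bigr).
\end{equation}

Let $\mathbf x$ be a non-negative eigenvector for $\lambda$, and let $u$ be a vertex with $x_u=1$. In this section $x_u$ need not be the largest entry. Put $U=N(u)$ and $W=V(G)\setminus(U\cup\{u\})$. As $U$ is independent, we have $\lambda^2=|U|+\sum_{z\in W}d_U(z)x_z$ and $m=|U|+\sum_{z\in W}d_U(z)+e(W)$. Hence
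\begin{equation}\label{eq-basic}
\Phi=e(W)-2k+\theta+\sum_{z\in W}d_U(z)(1-x_z).
\end{equation}

\begin{lemma}\label{lem-path}
Let $P=w_1\cdots w_{2k}$ be an induced path in $G$, and put $\phi(w_i)=\phi(w_{2k+1-i})=f_{k-i}/f_k$ for $1\le i\le k$. Then
\[ x_{w_1}+x_{w_{2k}}=\sum_{y\in V(P)}\phi(y)\,x\bigl(N(y)\setminus V(P)\bigr). \]
Moreover, $0<\phi<1$, the value of $\phi$ at both ends is $(1+\theta)/\lambda$, and $\phi(y)\le\theta$ if $y$ is an internal vertex or $k=1$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $P$. By the recurrence, $(\lambda I-A)\phi$ is the indicator vector of $\{w_1,w_{2k}\}$. The $y$-entry of $(\lambda I-A)\mathbf x|_P$ is $x(N(y)\setminus V(P))$. The identity follows because $A$ is symmetric. The other assertions follow from \eqref{eq-def} and Lemma \ref{lem-fun}.
\end{proof}

Call the pair $(G,u)$ \emph{standard} if the following conditions hold:
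\begin{itemize}
\item $G[W]$ consists of a path $P=w_1\cdots w_{2k}$ and a set $R$ of vertices isolated in $G[W]$;
\item the ends $w=w_1$ and $w'=w_{2k}$ have disjoint non-empty neighborhoods $U_1$ and $U_2$ in $U$, and no internal vertex of $P$ has a neighbor in $U$.
\end{itemize}
For such a pair, put $U_0=U\setminus(U_1\cup U_2)$, $p=|U_1|$, $q=|U_2|$ and $j=|U_0|$. For $S\subseteq U$, put
\[ \sigma(S)=\lambda x(S)=\sum_{y\in S}x(N(y)). \]
In particular, $\sigma(U)=\lambda^2$. The next lemma is our main tool.

\begin{lemma}\label{lem-id}
If $(G,u)$ is standard, then
\begin{gather}
(1-x_w)+(1-x_{w'})=1-\theta+(1+\theta)\frac{\sigma(U_0)}{\lambda^2},\label{eq-sum}\\
\Phi=(p-1)(1-x_w)+(q-1)(1-x_{w'})+(1+\theta)\frac{\sigma(U_0)}{\lambda^2}+\sum_{z\in R}d(z)(1-x_z).\label{eq-id1}
\end{gather}
If in addition $U_2=\{v\}$ and $\nu:=x(N_R(v))$, then
\begin{gather}
1-x_w=\kappa\nu+(1+\kappa)\frac{\sigma(U_0)}{\lambda^2},\label{eq-diff}\\
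\lambda^2\Phi=(p-1)\kappa\lambda^2\nu+\bigl(p+\theta+(p-1)\kappa\bigr)\sigma(U_0)+\sum_{z\in R}d(z)\,\sigma(U\setminus N(z)).\label{eq-id2}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem-path} gives $x_w+x_{w'}=(1+\theta)(1-\sigma(U_0)/\lambda^2)$, which is \eqref{eq-sum}. Substituting this and $e(W)=2k-1$ in \eqref{eq-basic} gives \eqref{eq-id1}.

Now let $U_2=\{v\}$. Extend $P$ by $w_{2k+1}=v$ and $w_{2k+2}=u$, and put $y_i=x_{w_{k+2+i}}-x_{w_{k+1-i}}$ for $-1\le i\le k$. Then $y_{-1}=-y_0$ and $y_k=1-x_w$. Subtracting the eigenvalue equations in pairs, we get
\[ \lambda y_i=y_{i-1}+y_{i+1}\ \ (0\le i\le k-2),\qquad \lambda y_{k-1}=y_{k-2}+y_k+\nu,\qquad \lambda y_k=y_{k-1}+x(U_0). \]
These give in turn $y_i=g_iy_0$ for $i\le k-1$, then $y_k=g_ky_0-\nu$, and then $g_{k+1}y_0=\lambda\nu+x(U_0)$. Since $g_k/g_{k+1}=(1+\kappa)/\lambda$, we obtain \eqref{eq-diff}. Finally, $\lambda^2(1-x_z)=\sigma(U\setminus N(z))$ for $z\in R$, so \eqref{eq-id2} follows from \eqref{eq-id1} and \eqref{eq-diff}.
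\end{proof}

\subsection{Bounds for the candidate graphs}

Let $G=F(p,1,j;s)$ be different from $C_{2k+3}$, and take $u$ in the part of size $s$. Then $(G,u)$ is standard, with $\nu=s-1$ and $\sigma(U_0)=sj$. By \eqref{eq-id2},
\begin{equation}\label{eq-F}
\Phi(F(p,1,j;s))=(p-1)(s-1)\kappa+\frac{\bigl(p+\theta+(p-1)\kappa\bigr)sj}{\lambda^2}.
\end{equation}
This is non-negative, so all these graphs have $\lambda^2<h$.

\begin{lemma}\label{lem-TY}
For $h\ge5$,
\[ \Phi(T_{a,b})=(a-2)(b-2)\kappa,\qquad \Phi(Y_{a,b})=\frac{(1+\theta)(a-2)b}{\lambda^2}. \]
Both graphs satisfy $h-2<\lambda^2<h$. Moreover, $\Phi(T_{3,b})<\frac13$.
\end{lemma}

\begin{proof}
The formulas are special cases of \eqref{eq-F}. Since $Y_{a,b}$ properly contains $K_{a,b}$, it has $\lambda^2>h-2$. The defect of $T_{a,b}$ is $0$ if $a=2$ or $b=2$. Otherwise we use the proper subgraph $K_{a,b-1}$ to get
\[ 1/\kappa>a(b-1)-3\ge(a-2)(b-2). \]
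So $\Phi(T_{a,b})<1$, and hence $\lambda^2>h-2$. For $a=3$, the first inequality gives $\Phi<\frac13$.
\end{proof}

\begin{lemma}\label{lem-L}
For odd $h\ge5$ we have $\Phi(L)<\frac12-\frac1{4h}$. For odd $h\ge9$ we have $\Phi(L)>\frac12-\frac1{4h-14}$.
\end{lemma}

\begin{proof}
In $L=F(p,1,1;1)$ we have $\sigma(U_1)=p(1+x_w)$ and $\sigma(U_0)=1$. Lemma \ref{lem-path}, applied to the path $w_2\cdots w_{2k}v$, gives $\lambda(x_{w_2}+x_v)=(1+\theta)(1+x_w)$. Adding the eigenvalue equations at $u$ and $w$ and multiplying by $\lambda$, we find
\[ \lambda^2(1+x_w)=(2p+1+\theta)(1+x_w)+1. \]
Also $h=2p+3$, and $x_w=1-(1+\kappa)/\lambda^2\in(0,1)$ by \eqref{eq-diff}. Therefore
\[ \Phi(L)=\frac{x_w}{1+x_w}=\frac12-\frac{1}{4\lambda^2/(1+\kappa)-2}. \]
The upper bound follows from $\lambda^2<h$, and it implies $\lambda^2>h-\frac32$. If $h\ge9$, then $\kappa<1/(\lambda^2-3)$ gives
\[ \frac{\lambda^2}{1+\kappa}>\lambda^2-\frac{\lambda^2}{\lambda^2-2}>\lambda^2-\frac32>h-3, \]
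which proves the lower bound.
\end{proof}

\subsection{Proof overview}

We start as Zhai and Shu \cite{ZS} and Lou, Lu and Huang \cite{LLH} do. We choose $u$ with the largest Perron entry, bound $e(W)$, and find a long path in $W$. The linear recurrence along this path was also used in \cite{LLH}, to bound $\lambda(T_{2,b})$ from below. The additional step here is to absorb the exact contribution of the path into $\theta$ and $\kappa$. Every term of \eqref{eq-id1} is then non-negative, and \eqref{eq-id2} can be compared directly with the number of edges, uniformly in $k$. We never move edges, so the argument applies to graphs that are not extremal. This gives Theorem \ref{thm-stab}. The main theorem then follows by comparing the defects in Lemmas \ref{lem-TY} and \ref{lem-L}.

\section{Graphs with small defect}\label{sec3}

This section proves Theorem \ref{thm-stab}. Its hypothesis says that
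\begin{equation}\label{eq-hyp}
\Phi<\max\{1/2,\ 1-2/\lambda\}.
\end{equation}
Since $\lambda>2$ and $\theta\le1/(\lambda-1)<2/\lambda$, it follows that
\begin{equation}\label{eq-hyp2}
\Phi<1-1/\lambda\qquad\text{and}\qquad\Phi<\max\{\theta,1-\theta\}.
\end{equation}
Choose a non-negative eigenvector $\mathbf x$ and a vertex $u$ such that $x_u=1$ is the largest entry. By \eqref{eq-basic}, we have $e(W)\le2k$.

\begin{claim}
The pair $(G,u)$ is standard, and $d(z)\ge2$ for every $z\in R$.
\end{claim}

\begin{proof}
Let $C$ be a shortest odd cycle. Suppose that $u\notin V(C)$. At least three edges of $C$ lie outside $G[W]$, so $u$ has two neighbors on $C$. They split $C$ into an odd path and an even path. Replacing the even path by the path of length two through $u$ gives an odd cycle that is no longer than $C$. So we may assume $u\in V(C)$.

The cycle $C$ is induced. Deleting $u$ and its two neighbors from $C$ leaves an induced path $P$ in $W$ with $|C|-4$ edges. As $e(W)\le2k$, we get $|C|=2k+3$. Write $P=w_1\cdots w_{2k}$, with ends $w$ and $w'$. The ends have no common neighbor in $U$, because $G$ is $C_{2k+1}$-free. If an internal vertex $w_i$ had a neighbor in $U$, there would be closed walks through $u$ of lengths $i+3$ and $2k+4-i$. Both lengths are at most $2k+2$ and one is odd, which is impossible.

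Suppose that $G[W]$ has an edge $yz$ outside $P$. Then $e(W)=2k$, and we may assume $z\notin V(P)$. By \eqref{eq-basic},
\[ \Phi\ge\theta+(1-x_w)+(1-x_{w'})\ge\theta. \]
Put $\phi(y)=0$ if $y\notin V(P)$. Lemma \ref{lem-path} gives $x_w+x_{w'}\le1+\theta+\phi(y)x_z$, so $\Phi\ge1-\phi(y)x_z$. If $z$ has no neighbor in $U$, then $x_z\le1/\lambda$, contrary to \eqref{eq-hyp2}. So $z$ has a neighbor in $U$. If $y$ is an end of $P$, this yields a closed walk of length five, and thus $k=1$. Hence $\phi(y)\le\theta$ in every case. It follows that $\Phi\ge\max\{\theta,1-\theta\}$, again contrary to \eqref{eq-hyp2}.

Thus $(G,u)$ is standard, and all terms of \eqref{eq-id1} are non-negative. A vertex $z\in R$ of degree one would give $\Phi\ge1-x_z\ge1-1/\lambda$.
\end{proof}

In particular, $0\le\Phi<1$ and $\lambda^2>h-2$. By symmetry, assume $p\ge q$.

\begin{claim}
If $q\ge2$, then $k=1$ and $G=F(2,2,0;1)$.
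\end{claim}

\begin{proof}
By \eqref{eq-sum} and \eqref{eq-id1}, we have $\Phi\ge1-\theta+2(1+\theta)\sigma(U_0)/\lambda^2$. Since $1-\theta>1-2/\lambda$, the hypothesis \eqref{eq-hyp} forces $\Phi<\frac12<\theta$. Thus $\lambda<3$ and $\lambda^2>h-1$. Counting edges,
\[ 8\le 2p+2q+j+\sum_{z\in R}d(z)=h\le9. \]
So $p=q=2$, $R=\varnothing$ and $j\le1$. As $\lambda^2>7$ and $\theta>\frac12$, Lemma \ref{lem-fun} shows that $k=1$ and $\theta<\frac23$. If $j=1$, then $\Phi>\frac13+\frac13$, a contradiction.
\end{proof}

From now on $U_2=\{v\}$. Put
\[ t=|U|=p+j+1,\qquad D=\{z\in R:N(z)\ne U\},\qquad s=1+|R\setminus D|. \]
Then
\begin{equation}\label{eq-h}
h=st+p+1+\sum_{z\in D}d(z),
\end{equation}
and $G=F(p,1,j;s)$ if $D=\varnothing$. The $s$ vertices of $\{u\}\cup(R\setminus D)$ have entry $1$. Hence $\nu\ge s-1$, each $y\in U$ has $\sigma(\{y\})\ge s$, and each $y\in U_1$ has $\sigma(\{y\})\ge s+x_w$.

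For $z\in D$, put $r(z)=t-d(z)\ge1$ and $\gamma(z)=d(z)\bigl(\sigma(U\setminus N(z))-1\bigr)$. Then
\begin{equation}\label{eq-g1}
\gamma(z)\ge d(z)\bigl(s\,r(z)-1\bigr)\ge2(s-1)\ge0.
\end{equation}
If $r(z)\ge2$, then $d(z)r(z)\ge2(t-2)$ and $d(z)\le t-2$, so
\begin{equation}\label{eq-g2}
d(z)\bigl(s\,r(z)-1\bigr)\ge(2s-1)(t-2),\qquad d(z)\bigl(r(z)-1\bigr)\ge t-2.
\end{equation}
Define
\[ \Omega=h-1+\theta-\lambda^2\Phi=\lambda^2(1-\Phi)+\Phi,\qquad \varepsilon=\frac{\lambda-1}{\lambda^2+\lambda-1}\le\frac15. \]
Lemma \ref{lem-fun} gives $\kappa\lambda^2\ge1-\varepsilon$. By \eqref{eq-id2} and \eqref{eq-h},
\begin{equation}\label{eq-Om}
\Omega\le st+p+\theta-(1-\varepsilon)(p-1)\nu-(p+\theta)\sigma(U_0)-\sum_{z\in D}\gamma(z).
\end{equation}
The next claim turns an upper bound on $\Omega$ into an upper bound on $h$. In each application, the condition $n\le h-2$ is immediate from \eqref{eq-h}.

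\begin{claim}\label{cl-test}
If $\Omega\le\omega+\varepsilon n$, where $\omega\le5$ and $1\le n\le h-2$, then $\Phi<\frac12$ and $h+\theta<2\omega+n$.
\end{claim}

\begin{proof}
If $\Phi\ge\frac12$, then \eqref{eq-hyp} gives $\Phi<1-2/\lambda$ and $\lambda>4$. So $\Omega>2\lambda>5+(\lambda-1)$. This is impossible, because $\varepsilon n<\varepsilon\lambda^2<\lambda-1$. Hence $\Phi<\frac12$, and \eqref{eq-half} gives
\[ h-\tfrac12+\theta<2\Omega\le2\omega+\tfrac25n\le2\omega+n-\tfrac35.\qedhere \]
\end{proof}

\noindent{\bf Case 1.} $j\ge1$.

Since $\sigma(U_0)\ge sj\ge1$, inequality \eqref{eq-Om} gives
\begin{equation}\label{eq-Om1}
\Omega\le2s+p-s(p-1)(j-1)-p\bigl(\sigma(U_0)-sj\bigr)-(1-\varepsilon)(p-1)\nu-\sum_{z\in D}\gamma(z).
\end{equation}
Every subtracted term here is non-negative.

\smallskip
\noindent{\bf Subcase 1.1.} $p=1$. If $D=\varnothing$, then $G=Y_{j+2,s}$. Otherwise \eqref{eq-g1} and \eqref{eq-Om1} give $\Omega\le3$. Claim \ref{cl-test} with $n=1$ yields $h<7$, whereas $h\ge7$ by \eqref{eq-h}.

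\smallskip
\noindent{\bf Subcase 1.2.} $p\ge2$ and $j\ge2$. Then
\[ \Omega\le s+2-(s-1)(p-2)-(1-\varepsilon)(s-1)\le3+\varepsilon s. \]
Claim \ref{cl-test} yields $h<s+6$, whereas $h\ge5s+3$.

\smallskip
\noindent{\bf Subcase 1.3.} $p\ge2$, $j=1$ and $D=\varnothing$. If $s=1$, then $G=L$. If $p=2$, then $G=Z$. Otherwise put $n=(p-1)(s-1)$. We have
\[ \Omega\le5-(p-3)(s-2)+\varepsilon n\le5+\varepsilon n. \]
Claim \ref{cl-test} yields $h<n+10$, whereas $h=n+3s+2p\ge n+12$.

\smallskip
\noindent{\bf Subcase 1.4.} $p\ge2$, $j=1$ and $D\ne\varnothing$. Take $z\in D$. If $r(z)\ge2$, then \eqref{eq-g2} gives $\Omega\le2s+p-(2s-1)p\le2$. If $r(z)=1$, then $z$ is adjacent to $v$ or to the vertex of $U_0$, so $\nu\ge x_z$ or $\sigma(U_0)-s\ge x_z$. Also $(p+1)(1-x_z)\le\Phi<1$ by \eqref{eq-id1}. Hence
\[ \Omega\le2s+p-(1-\varepsilon)(p-1)x_z-2(s-1)\le4+\varepsilon(p-1). \]
In both situations Claim \ref{cl-test} yields $h<p+7$, whereas $h\ge2p+5\ge p+7$.

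\medskip
\noindent{\bf Case 2.} $j=0$.

If $D=\varnothing$, then $G=T_{p+1,s+1}$. So assume $D\ne\varnothing$. Then $p\ge2$, since $2\le d(z)\le p$ for $z\in D$. A vertex of $D$ either has neighborhood $U_1$ or has a non-neighbor in $U_1$.

\smallskip
\noindent{\bf Subcase 2.1.} Every $z\in D$ has $N(z)=U_1$. Then $U_1$ is completely joined to $\{u,w\}\cup R$, and the remaining vertices form the path $vw_{2k}\cdots w_2$. So $G=F(s,1,|D|;p)$. Choose $u'\in U_1$ and rescale $\mathbf x$ so that $x_{u'}=1$. The pair $(G,u')$ is standard, and its own parameters satisfy $q=1$, $j\ge1$ and $D=\varnothing$. When $D=\varnothing$, Subcases 1.1--1.3 use only \eqref{eq-h}, \eqref{eq-Om1} and Claim \ref{cl-test}. The first two do not require the root to have the largest entry, and the claim does not involve the root. So those subcases apply to $(G,u')$ and show that $G$ is one of $Y_{a,b}$, $L$ and $Z$.

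\smallskip
\noindent{\bf Subcase 2.2.} Some $z\in D$ has $r(z)\ge2$. Then $p\ge3$ and $\sigma(U\setminus N(z))\ge s\,r(z)+(r(z)-1)x_w$. By \eqref{eq-g2}, we get $\gamma(z)\ge(p-1)(2s-1+x_w)$. Now \eqref{eq-Om} and \eqref{eq-id1} give
\[ \Omega\le3-(s-1)(p-3)+\theta+(p-1)(1-x_w)\le3+\theta+\Phi. \]
Claim \ref{cl-test} with $n=1$ yields $h<7+\theta+2\Phi<9$, whereas $h\ge10$.

\smallskip
\noindent{\bf Subcase 2.3.} Some $z\in D$ has exactly one non-neighbor in $U$, and it lies in $U_1$. Then $d(z)=p$, $\nu\ge s-1+x_z$ and $\gamma(z)\ge p(s-1+x_w)$. Put $n=(p-1)s$. By \eqref{eq-Om} and \eqref{eq-id1},
\begin{align*}
\Omega&\le2-(s-1)(p-2)+\theta+(p-1)(1-x_z)+p(1-x_w)+\varepsilon n\\
&\le2+\theta+2\Phi+\varepsilon n.
\end{align*}
Claim \ref{cl-test} yields $h<4+\theta+4\Phi+n<n+7$, whereas $h\ge n+2s+2p+1\ge n+7$.

This completes the proof of Theorem \ref{thm-stab}.\qed

\section{Proof of the main theorem}\label{sec4}

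We use the following estimate twice. If $5\le a\le b$ and $h=ab$, then $(a-5)(b-5)\ge0$ gives $(a-2)(b-2)\ge\frac35h-6$. By Lemmas \ref{lem-fun} and \ref{lem-TY},
\begin{equation}\label{eq-T5}
\Phi(T_{a,b})>\frac{(a-2)(b-2)}{h+\sqrt h-1}>\frac{3h/5-6}{h+\sqrt h}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
Here $h\ge5$ is odd. Let $G\in\cG(m,k)$ have maximum spectral radius. Then $\lambda(G)\ge\lambda(L)>2$ and $\Phi(G)\le\Phi(L)<\frac12$. The graph $F(2,2,0;1)$ has $h=8$. So, by Theorem \ref{thm-stab}, $G$ is $L$, $Z$, $T_{a,b}$ or $Y_{a,b}$, with $a$ and $b$ odd.

If $G=Y_{a,b}$ with $a\ge5$, then
\[ \lambda^2\Phi\ge(a-2)b+\theta>\tfrac12\bigl(ab+\tfrac12+\theta\bigr). \]
If $G=F(2,1,1;s)$ with $s\ge2$, then \eqref{eq-F} and $\kappa\lambda^2\ge\frac45$ give
\[ \lambda^2\Phi>\tfrac45+2s+\theta>\tfrac12\bigl(4s+\tfrac32+\theta\bigr). \]
Both contradict \eqref{eq-half}. Also $F(2,1,1;1)=L$. So $G$ is $L$, or $Y:=Y_{3,(h-2)/3}$, or $T_{a,b}$ with $3\le a\le b$ and $ab=h$. For $h=5$ the only candidate is $L=Y$, and for $h=7$ it is $L$. Assume $h\ge9$.

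\medskip
\noindent{\bf Case 1.} $3\mid h$.

Lemmas \ref{lem-TY} and \ref{lem-L} give $\Phi(T_{3,h/3})<\frac13<\Phi(L)$. If $a\ge5$, then $h\ge45$, and \eqref{eq-T5} gives $\Phi(T_{a,b})>\frac13$. Hence $G=T_{3,h/3}$.

\medskip
\noindent{\bf Case 2.} $3\nmid h$.

We first show that $Y$ beats $L$ when $h=3b+2$. Here $b\ge3$, so $Y$ has $\lambda^2>3b\ge9$ and $\theta<\frac12$. Thus $\Phi(Y)<\frac12$, and \eqref{eq-Phi} gives $\lambda^2>3b+\frac12+\theta$. Therefore
\[ \Phi(Y)<\frac{(1+\theta)b}{3b+\frac12+\theta}<\frac{3b/2}{3b+1}=\frac12-\frac1{2h-2}<\Phi(L). \]
For $h\ge35$ we have $\theta<\frac14$, and so
\begin{equation}\label{eq-Y}
\Phi(Y)<(1+\theta)/3<5/12.
\end{equation}

It remains to compare $E_{m,k}$ with the graphs $T_{a,b}$ for which $5\le a\le b$, $\gcd(ab,6)=1$ and $\Phi(T_{a,b})<\frac12$. By \eqref{eq-T5}, these satisfy $(a-4)(b-4)<7+\sqrt{ab}$. For $a=5$ this gives $b\le21$. For $a\ge7$ it gives $3(b-4)<7+b$, so $b\le9$. Only seven pairs remain, and they have distinct products:
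\[ (a,b)=(5,5),\ (5,7),\ (7,7),\ (5,11),\ (5,13),\ (5,17),\ (5,19). \]
We have $E_{m,k}=Y$ for $(5,7)$ and $(5,13)$, and $E_{m,k}=L$ for the others. Below we use \eqref{eq-Phi} and Lemmas \ref{lem-fun}, \ref{lem-TY} and \ref{lem-L} freely.

\smallskip
\noindent{\bf Subcase 2.1.} $(a,b)=(5,5)$. For every $k$, the graph $T_{5,5}$ has $1/\kappa>\lambda^2-3>20$. So $\Phi(T_{5,5})<\frac9{20}<\frac12-\frac1{86}<\Phi(L)$. This proves (a).

\smallskip
\noindent{\bf Subcase 2.2.} $k\ge2$ and $h\ge35$. For $(5,7)$ we have $1/\kappa<35$, so $\Phi(T_{5,7})>\frac37>\Phi(Y)$ by \eqref{eq-Y}. The other five pairs have $\lambda>6$, whence
\[ 1/\kappa\le h-3+\theta+\frac1{\lambda+1}<h-2. \]
Their defects therefore exceed $\frac{25}{47},\frac{27}{53},\frac{33}{63},\frac{45}{83},\frac{51}{93}$, respectively, and all of these exceed $\frac12$. So $G=E_{m,k}$.

\smallskip
\noindent{\bf Subcase 2.3.} $k=1$ and $h\ge35$. Now $\theta=1/(\lambda-1)$ and $1/\kappa=\lambda^2+\lambda-1$.

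For $(7,7)$, $(5,11)$ and $(5,17)$, we use $1/\kappa>h-3+\sqrt{h-2}$. The defects are less than $\frac{25}{52}$, $\frac{27}{59}$ and $\frac{45}{91}$, respectively. On the other hand, $\Phi(L)>\frac12-\frac1{182}=\frac{45}{91}$ for $h\ge49$. So $G=T_{a,b}$ in these three cases.

For $(5,7)$, both $T_{5,7}$ and $Y$ have $33<\lambda^2<35$, and so $\frac15<\theta<\frac14$. For $T_{5,7}$ we get $\Phi<15/37.7<0.4$, then $\lambda^2>33.8$, and then $\Phi<15/38.6<0.389$. For $Y$ we get $\Phi>13.2/35>0.37$, then $\lambda^2<33.88$, and then $\Phi>13.2/33.88>0.389$. So $G=T_{5,7}$.

For $(5,13)$, we have $\Phi(T_{5,13})>\frac{33}{73}>\Phi(Y)$ by \eqref{eq-T5} and \eqref{eq-Y}. So $G=Y$.

For $(5,19)$, the graph $T_{5,19}$ has $\theta<\frac18$, and \eqref{eq-T5} gives $\Phi>\frac{51}{104}>0.49$. Hence $\lambda^2<93.635$ and $1/\kappa<102.32$. Thus $\Phi(T_{5,19})>0.498>\frac12-\frac1{380}>\Phi(L)$. So $G=L$.

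This proves (b) and (c).
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-odd}}]
Here $h\ge400$ is even. Consider the graphs $T_{a,b}$ with $3\le a\le b$ and $Y_{a,b}$ with $a\ge3$. They have $\lambda>19$, $\theta<\frac1{18}$ and $h-5<1/\kappa<1.05h$. By Lemma \ref{lem-TY},
\[ 0.995\Bigl(1-\frac2a\Bigr)<\Phi(Y_{a,b})<\frac{19}{18}\Bigl(1-\frac2a\Bigr),\qquad \Phi(T_{3,b})<\frac13,\qquad \Phi(T_{4,b})=\Bigl(\frac h2-4\Bigr)\kappa. \]
Together with \eqref{eq-T5}, this shows that in both families the defect is below $0.36$ for $a=3$, lies in $(0.46,0.53)$ for $a=4$, and exceeds $0.55$ for $a\ge5$. For the given $h$, at most one of these graphs has $a=3$, and exactly one has $a=4$.

So a maximizer in $\cG(m,k)\setminus\{T_{2,h/2}\}$ has $\Phi<0.53$ and $\lambda>19$, and Theorem \ref{thm-stab} applies to it. The graphs $L$ and $Z$ have odd $h$. Hence the maximizer is the graph with $a=3$ if it exists, and the graph with $a=4$ otherwise.
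\end{proof}

\section{Concluding remarks}\label{sec5}

Theorem \ref{thm-stab} determines the small limit points of $m-\lambda^2$. Fix $k$ and let $m\to\infty$. By \eqref{eq-F}, the defect is $1-\frac2a+o(1)$ for $Y_{a,b}$ and for $T_{a,b}$ with $a\le b$. It tends to $\frac12$ for $L$ and to $\frac34$ for $Z$. Since $m-\lambda^2=2k+\Phi-\theta$, the limits of $m-\lambda(G)^2$ below $2k+1$, along sequences of graphs $G\in\cG(m,k)$, are exactly the numbers
\[ 2k+1-\frac2a,\qquad a=2,3,4,\ldots. \]

For $p\ge2$, the graph $F(p,1,2;1)$ is not listed in Theorem \ref{thm-stab}. By \eqref{eq-F}, it satisfies $m-\lambda^2\to2k+1$ as $p\to\infty$. So the constant $2k+1$ in that theorem is best possible. The graphs at this boundary remain to be classified.

\begin{question}
Which graphs $G\in\cG(m,k)$ satisfy $\lambda(G)\ge\sqrt{m-2k-1}$?
\end{question}

\end{document}
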